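\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\pts}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\parag}[1]{\vspace{2mm}\par\noindent{\bf #1} }

\title{Distinct distances on arbitrary strictly convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os asked how many distinct distances are spanned by the $n$ vertices of a convex polytope in $\RR^3$. We prove the lower bound $\Omega(n^{23/28-\eps})$ for every $\eps>0$, and show that almost every vertex spans this many distances on its own. As far as we know, the best bound previously proved was $\Omega(n^{2/3})$, which holds for all point sets. Our exponent also exceeds the exponent $32/39$ of Mathialagan and Sheffer for non-ruled algebraic surfaces, although we make no algebraic or smoothness assumption.

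The main observation is that, for suitably chosen centers, distance curves on a convex surface meet pairwise at most twice. As an application, we show that $n$ points in convex position in $\RR^4$ span $\Omega(n^{23/44-\eps})$ distances, which is polynomially more than the integer lattice spans.
\end{abstract}

\section{Introduction}

For a finite set $\pts\subset\RR^d$, let $D(\pts)$ be the number of distinct distances between its points, and let $D(p,\pts)$ be the number of distinct distances from a point $p$ to the other points of $\pts$. Erd\H os \cite{Erd46} asked how small $D(\pts)$ can be when $|\pts|=n$.

The exponent is now known in every dimension. Guth and Katz \cite{GK} proved $D(\pts)=\Omega(n/\log n)$ in the plane. Tidor, Yu, and Zakharov \cite{TYZ} proved $D(\pts)\ge n^{2/3-o(1)}$ in $\RR^3$, and a preprint of OpenAI \cite{OAI} gives $D(\pts)=\Omega_d(n^{2/d})$ for all $d\ge3$. The integer lattice shows that these exponents cannot be improved.

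\parag{Distinct distances on surfaces.}
A set in $\RR^3$ that lies on a surface is expected to behave like a planar set and span nearly linearly many distances. Tao \cite{Tao} confirmed this for spheres. For algebraic surfaces of bounded degree, Sharir and Solomon \cite{SS} obtained the exponent $7/9$. Mathialagan and Sheffer \cite{MS} adapted an argument of Sz\'ekely \cite{Sze} to prove the following.

\begin{theorem}[\cite{MS}]\label{th:MS}
Let $\pts$ be a set of $n$ points on an irreducible non-ruled algebraic surface of degree $k$ in $\RR^3$. Then $D(\pts)=\Omega_{k,\eps}(n^{32/39-\eps})$ for every $\eps>0$.
\end{theorem}

Their proof does not produce a single point with many distances. It also depends on the bounded degree throughout: to bound the intersections of two distance curves, to count rich plane sections, and to limit the symmetries of the surface.

\parag{Distinct distances in convex position.}
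A finite set is in \emph{convex position} if none of its points lies in the convex hull of the others. Equivalently, it is the vertex set of a convex polytope, or it lies on a strictly convex surface. Altman \cite{Alt} proved that $n$ points in convex position in the plane span at least $\lfloor n/2\rfloor$ distances.

Erd\H os asked whether roughly the same holds in $\RR^3$; see \cite[Problem 660]{Bloom}. In \cite{Erd75} he attributes a linear bound to Altman without a reference, and we know of no proof. Such a bound would improve Tao's $\Omega(n/\log n)$ even on the sphere. We are not aware of a proved bound for convex position that is better than the one for arbitrary sets. The following is our main result.

\begin{theorem}\label{th:main}
Let $\pts$ be a set of $n$ points in convex position in $\RR^3$, and let $\eps>0$. Then all but $O_\eps(n^{1-\eps})$ points $p\in\pts$ satisfy
\[ D(p,\pts)\ge n^{23/28-\eps}. \]
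In particular, $D(\pts)=\Omega_\eps(n^{23/28-\eps})$.
\end{theorem}

Note that $23/28>32/39$, and that the constants do not depend on any surface containing $\pts$. The theorem falls short of the linear bound that Erd\H os asked for.

The obvious obstacle is that a circle can cross a convex surface arbitrarily many times. Two spheres may therefore cut out curves with arbitrarily many common points, and planar methods do not apply to such curves. We show that, on a nearly flat piece of the surface, this happens only when the center of the circle lies deep inside the convex body. If two spheres are centered on the surface, then their common circle is centered on the line through a chord, and this line leaves the body at the two ends of the chord. It follows that centers taken from one cluster give curves that meet at most twice far from that cluster.

The rest of the proof follows the strategy of \cite{Sze,MS}: few distances force many rich perpendicular bisectors. This already gives the exponent $4/5$. To go further, we must bound the number of pairs that share a bisector. A convex surface may have many exact symmetries, so the case analysis of \cite{MS} is unavailable. We instead bound the \emph{bisector energy}, which was introduced by Lund, Sheffer, and de Zeeuw \cite{LSdZ}. Theorem \ref{th:main} is proved in Section \ref{sec:main}.

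\parag{Four dimensions.}
Combining Theorem \ref{th:main} with the recursion of Solymosi and Vu \cite{SV}, we show in Section \ref{sec:four} that convex position also forces more distances than the lattice exponent $1/2$ in $\RR^4$.

\begin{theorem}\label{th:four}
Every set $\pts$ of $n$ points in convex position in $\RR^4$ contains a point $p$ with $D(p,\pts)=\Omega_\eps(n^{23/44-\eps})$, for every $\eps>0$.
\end{theorem}

\parag{Future directions.}
Any improvement of Lemma \ref{le:rich} or Lemma \ref{le:energy} in the relevant range would improve our exponent. For example, an energy bound of $m^{5/2+o(1)}$ would give $5/6$. A nearly linear bound appears to need a different idea. It would also be interesting to beat the exponent $2/d$ for convex position in every dimension.

\section{Preliminaries}\label{sec:prelim}

We write $S(p,R)$ for the sphere of radius $R$ centered at $p$, and $|pq|$ for the distance between $p$ and $q$. The \emph{bisector} of distinct points $b,c$ is the hyperplane of points equidistant from them. Logarithms have base 2. We repeatedly use the fact that a set in convex position has no three collinear points.

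\parag{Incidences.}
We need three incidence bounds.

\begin{theorem}[Sz\'ekely \cite{Sze}]\label{th:Sze}
Consider $m$ points and $N$ simple curves in the plane. Assume that any two curves meet at most twice and that any two of the points lie on at most two curves. Then there are $O(m^{2/3}N^{2/3}+m+N)$ incidences.
\end{theorem}

A family of \emph{pseudo-circles} is a family of simple closed plane curves, any two of which are disjoint or meet in exactly two points, where they cross.

\begin{theorem}[Marcus and Tardos \cite{MT}]\label{th:MT}
There are $O(m^{2/3}N^{2/3}+m+N^{3/2}\log 2N)$ incidences between $m$ points and $N$ pseudo-circles.
\end{theorem}

A \emph{regulus} is a doubly ruled irreducible quadric in $\RR^3$. Each of its points lies on two of its lines, one from each ruling. Lines of the same ruling are skew, and lines of opposite rulings are coplanar.

\begin{theorem}[Guth and Katz \cite{GK}]\label{th:GK}
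Consider at most $N^2$ lines in $\RR^3$, with at most $N$ in any plane or regulus. For $2\le k\le N$, the number of points on at least $k$ of the lines is $O(N^3/k^2)$.
\end{theorem}

\parag{Partitions.}
A plane \emph{crosses} a simplex if it meets the simplex without containing it.

\begin{theorem}[Matou\v sek \cite{Mat}]\label{th:Mat}
For integers $2\le q<N$, every set of $N$ points in $\RR^3$ can be split into parts of size at least $q$ and less than $2q$, each contained in a relatively open simplex, so that every plane crosses $O((N/q)^{2/3})$ of the simplices.
\end{theorem}

\begin{theorem}[\cite{GK,BB}]\label{th:part}
For $n$ points in $\RR^4$ and an integer $\lambda\ge1$, there is a nonzero polynomial of degree at most $\lambda$ whose zero set splits $\RR^4$ into $O(\lambda^4)$ connected open cells, each containing $O(n/\lambda^4)$ of the points. Every sphere meets $O(\lambda^3)$ cells.
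\end{theorem}

\parag{Nearly disjoint sets.}
We will use the following standard fact twice.

\begin{lemma}\label{le:disjoint}
Let $S_1,\ldots,S_q$ be subsets of an $N$-element set, each of size at least $\nu$, such that any two share at most $c$ elements. If $\nu^2\ge4cN$, then $\sum_i|S_i|\le2N$.
\end{lemma}
\begin{proof}
Set $I=\sum_i|S_i|$, so that $q\le I/\nu$. The Cauchy--Schwarz inequality gives $I^2\le N(I+cq^2)\le NI+I^2/4$.
\end{proof}

\section{Distinct distances in convex position}\label{sec:main}

Section \ref{ssec:surf} contains the geometric part of the argument, and Section \ref{ssec:rich} bounds the number of rich planes. We prove Theorem \ref{th:main} in Section \ref{ssec:proof}, assuming an energy bound that we establish in Section \ref{ssec:energy}.

\subsection{Properties of convex surfaces}\label{ssec:surf}

\parag{Shallow surfaces.}
Let $g:\RR^2\to\RR$ be the maximum of finitely many affine functions, each with gradient of length at most $1/100$. We call the graph $U$ of $g$ a \emph{shallow surface}. For $p=(p_1,p_2,p_3)$, write $\bar p=(p_1,p_2)$ and define the \emph{height}
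\[ h(p)=p_3-g(\bar p). \]
The height is concave and $2$-Lipschitz, and its zero set is $U$. A plane is \emph{steep} if its normal $u$ satisfies $|u_3|\le|\bar u|/100$. Every plane orthogonal to a chord of $U$ is steep.

For $a\in U$ and $x\in\RR^2$, let $f_a(x)$ be the squared distance from $a$ to $(x,g(x))$. For a unit vector $v$, the one-sided derivative satisfies
\begin{equation}\label{eq:deriv}
\partial_v f_a(x)\ge 2\langle x-\bar a,v\rangle-2\cdot10^{-4}|x-\bar a|.
\end{equation}
In particular, $f_a$ increases along every ray from $\bar a$. Thus $S(a,R)\cap U$ projects to a simple closed curve.

\begin{lemma}\label{le:circle}
Let $U$ be a shallow surface. Let $C$ be a circle with center $z$ and radius $\rho$ that lies in a steep plane. If $h(z)\le\rho/2$, then $|C\cap U|\le2$.
\end{lemma}
\begin{proof}
Take orthonormal coordinates $(s,y)$ in the plane of $C$, with origin $z$, a horizontal $s$-axis, and the $y$-axis pointing upward. The height increases at rate at least $0.99$ in the $y$-direction, and changes at rate at most $1/100$ in the $s$-direction. Hence $U$ meets this plane in the graph $y=\psi(s)$ of a $(1/99)$-Lipschitz function. This function is convex, since $\{h\ge0\}$ is convex.

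Assume that $C$ contains three points $q_i=(s_i,\psi(s_i))$ with $s_1<s_2<s_3$. They are not collinear, so $q_2$ lies strictly below the chord $q_1q_3$. It follows that $q_2$ is on the lower half of $C$, and that $C$ lies above its tangent line at $q_2$. The slope of this tangent is therefore between the slopes of $q_1q_2$ and $q_2q_3$. That is,
\[ |s_2|/|\psi(s_2)|\le1/99. \]
This gives $|s_2|\le\rho/99$ and $\psi(s_2)\le-0.99\rho$, so $\psi(0)<-0.98\rho$. Then $h(z)>0.99\cdot0.98\rho>\rho/2$, a contradiction.
\end{proof}

\begin{corollary}\label{co:two}
Let $U$ be a shallow surface, let $a\in U$, and let $R>0$. Each of the following meets $S(a,R)\cap U$ in at most two points:\\[1mm]
(a) a steep plane at distance at most $R/5$ from $a$;\\[1mm]
(b) a sphere of any radius whose center $a'\in U$ satisfies $0<|aa'|\le R/5$.
\end{corollary}
\begin{proof}
In both cases we may assume that the intersection with $S(a,R)$ is a circle, with center $z$ and radius $\rho$. This circle lies in a steep plane. If $|az|\le R/5$, then $\rho\ge4R/5$ and $h(z)\le2R/5\le\rho/2$, so Lemma \ref{le:circle} applies. This proves (a).

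In (b), the center $z$ is on the line through $a$ and $a'$. If it is on the segment $aa'$, then again $|az|\le R/5$. Otherwise $h(z)\le0$, because $h$ is concave and vanishes at $a$ and $a'$. Lemma \ref{le:circle} applies in this case as well.
\end{proof}

\begin{lemma}\label{le:unit}
Among $m$ points on a shallow surface, every distance $\delta>0$ occurs $O(m^{4/3})$ times.
\end{lemma}
\begin{proof}
Tile $\RR^2$ with squares of side $\delta/10$, and let $m_Q$ be the number of points above the square $Q$. Two points above the same square are at distance less than $\delta/5$.

Fix squares $Q$ and $Q'$. Consider the points above $Q'$ and the curves $S(a,\delta)\cap U$, where $a$ ranges over the points above $Q$. By Corollary \ref{co:two}(b), two of the curves meet at most twice. Applying the same corollary with centers above $Q'$ shows that two of the points lie on at most two curves. By Theorem \ref{th:Sze}, the two squares contribute $O(m_Q^{4/3}+m_{Q'}^{4/3})$ pairs at distance $\delta$. Each square forms such pairs with $O(1)$ squares, and $\sum_Q m_Q^{4/3}\le m^{4/3}$.
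\end{proof}

\parag{Separating the centers from the points.}
Consider the wedge
\[ W=\{(x,y)\in\RR^2:\ |y|\le(x-1000)/100\}. \]

\begin{lemma}\label{le:AB}
Let $\pts\subset\RR^3$ be a set of $n$ points in convex position, with $n$ large. After a similarity of $\RR^3$, there are a shallow surface $U$ and sets $\cA,\cB\subset\pts\cap U$ with $|\cA|=|\cB|=\Omega(n)$, such that $\cA$ projects into the unit disk centered at the origin and $\cB$ projects into the interior of $W$.
\end{lemma}
\begin{proof}
Choose a supporting plane of $\pts$ at each of its points, and pigeonhole the outer normals. After a rotation, there are $n'=\Omega(n)$ points whose planes lie below $\pts$ and are graphs of affine functions with gradient of length at most $1/100$. Let $g$ be the maximum of these functions. The $n'$ points lie on the graph $U$ of $g$, so they have distinct projections.

Let $K$ be a number of disks of radius $1/2$ that suffices to cover a disk of radius $10^4$. Take a smallest closed disk containing at least $n'/2K$ of the projections. Translate and scale so that it is the unit disk, and let $\cA$ consist of the corresponding points. Every disk of radius $1/2$ contains fewer than $n'/2K$ projections, so at least $n'/2$ projections are at distance more than $10^4$ from the origin. After a rotation about the vertical axis, $\Omega(n)$ of these satisfy $|y|\le x/1000$, and hence lie in the interior of $W$. Let $\cB$ consist of the corresponding points. Finally, discard points to make the sizes equal.
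\end{proof}

\subsection{Rich planes}\label{ssec:rich}

The next lemma is a version for convex position of the bound on rich circles. Its proof follows Aronov and Sharir \cite{AS} and Agarwal et al.\ \cite{ANPPSS}.

\begin{lemma}\label{le:rich}
Let $\cA\subset\RR^3$ be a set of $n$ points in convex position, with $n$ large, and let $\kappa\ge\log^4n$. The number $N$ of planes that contain at least $\kappa$ points of $\cA$ satisfies
\[ N=O\left(\frac{n^3\log^{3/2}n}{\kappa^{11/2}}+\frac{n^2}{\kappa^3}+\frac n\kappa\right). \]
\end{lemma}
\begin{proof}
For each $p\in\cA$, choose a closed half-space that contains $\cA$ and whose boundary meets $\cA$ only at $p$. There is an open set of choices for each $p$. Intersect generic choices with a large generic simplex to obtain a polytope $Q$. Every point of $\cA$ is in the relative interior of a facet of $Q$.

By genericity, none of the $N$ planes contains a facet. Moreover, a line lying in two of them either misses $Q$ or crosses its boundary transversally in the interiors of two facets. After removing a point from the boundary of $Q$, the sections by these planes are thus pseudo-circles. Theorem \ref{th:MT} therefore applies to any subset of the points and any subset of the planes.

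Set $q=\lfloor\kappa^2/\log^3n\rfloor$, and note that $q\ge\kappa$. For a collection of at most $2q$ planes, the last term in Theorem \ref{th:MT} contributes $o(\kappa)$ per plane. If $N\le2q$, we get $N\kappa=O(n^{2/3}N^{2/3}+n)$, so $N=O(n^2/\kappa^3+n/\kappa)$.

Assume that $N>2q$. By duality, regard the planes as points and the points of $\cA$ as planes. Theorem \ref{th:Mat} splits the $N$ planes into $w=\Theta(N/q)$ parts. Let $m_i$ be the number of points of $\cA$ whose duals cross the $i$th simplex, so that $\sum_i m_i=O(nw^{2/3})$. Every other point lies on none or all of the planes of the $i$th part. At most two points lie on all of them, since no three points are collinear. Applying Theorem \ref{th:MT} to each part, and then H\"older's inequality, gives
\[ wq\kappa=O\Big(\sum_i\big(m_i^{2/3}q^{2/3}+m_i\big)\Big)=O\left(n^{2/3}q^{2/3}w^{7/9}+nw^{2/3}\right). \]
Hence $N=O(n^3q^{-1/2}\kappa^{-9/2}+n^3q^{-2}\kappa^{-3})$. The first term dominates because $q\ge\kappa$.
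\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ssec:proof}

We restate the theorem for convenience.

\vspace{2mm}
\noindent{\bf Theorem \ref{th:main}.} \emph{Let $\pts$ be a set of $n$ points in convex position in $\RR^3$, and let $\eps>0$. Then all but $O_\eps(n^{1-\eps})$ points $p\in\pts$ satisfy $D(p,\pts)\ge n^{23/28-\eps}$.}

\begin{proof}
It suffices to show, for every small $\eps>0$, that \emph{some} point spans $\Omega_\eps(n^{23/28-\eps})$ distances. Indeed, let $n'$ be the number of points that violate the conclusion of the theorem. They are in convex position, so this statement gives $(n')^{23/28-\eps'}=O_{\eps'}(n^{23/28-\eps})$ for every small $\eps'>0$. Taking $\eps'$ small in terms of $\eps$ yields $n'=O_\eps(n^{1-\eps})$.

Apply Lemma \ref{le:AB} to obtain $U$, $\cA$, and $\cB$. From now on, $n$ denotes the common size of $\cA$ and $\cB$. Fix $0<\eps<1/30$ and set
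\[ t=n^{23/28-\eps},\qquad r=n^{5/28+\eps/2}. \]
Assume that $D(a,\cB)\le t$ for every $a\in\cA$. We derive a contradiction for large $n$.

\parag{Spheres and planes.}
For every $a\in\cA$, sort the distinct distances from $a$ to $\cB$. Between every two consecutive distances, choose the radius of one sphere centered at $a$. This gives a family of at most $nt$ spheres. None of them contains a point of $\cB$, and all have radius at least $999$.

For $0\le j\le\log n$, let $\Sigma_j$ be the set of bisectors of pairs from $\cB$ that contain at least $2^j$ and fewer than $2^{j+1}$ points of $\cA$. These planes are steep. For each of them, choose a very close generic translate. The translate contains no point of $\cB$, and it separates every pair from $\cB$ that the original plane bisects. We thus have one family of spheres and $O(\log n)$ families of translated planes.

Intersect each of these spheres and planes with $U$, project to $\RR^2$, and restrict to $W$. We call the resulting set a \emph{curve}. Any two curves have at most two common points:
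\begin{itemize}
\item For two spheres, this follows from Corollary \ref{co:two}(b), since $\cA$ has diameter less than $3$. Concentric spheres are disjoint.
\item For a sphere and a plane, it follows from Corollary \ref{co:two}(a), since the plane passes within distance $4$ of every point of $\cA$.
\item A line with three points on $U$ contains a segment of $U$, and so lies in one of the finitely many planes defining $U$. The intersection line of two generic translates does not.
\end{itemize}
The reasoning in the last item also shows that a curve arising from a plane meets each side of $W$ at most twice.

We next check that the curves are monotone in a common direction. If $a\in\cA$ and $b\in U$ with $\bar b\in W$, then $w=b-a$ satisfies
\begin{equation}\label{eq:cone}
|w_2|\le w_1/100,\qquad |w_3|\le w_1/99.
\end{equation}
Let $v$ be a generic unit vector close to $(1,1)/\sqrt2$. By \eqref{eq:deriv} and \eqref{eq:cone}, the function $f_a$ is strictly increasing on $W$ in direction $v$. It is also strictly increasing along both sides of $W$.

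Now consider the bisector of $b,c\in\cB$, and assume that it contains $a\in\cA$. Its normal $u$, scaled so that $|\bar u|=1$, satisfies $|u_3|\le1/100$. This normal is orthogonal to $(b+c)/2-a$, which also satisfies \eqref{eq:cone}. Hence $|u_1|\le1/50$ and $|u_2|\ge0.99$. It follows that $x\mapsto\langle u,(x,g(x))\rangle$ is strictly monotone in direction $v$.

Each curve is therefore the zero set of a continuous function on $W$ that is strictly monotone in direction $v$ and has $O(1)$ zeros on the boundary of $W$. Consequently, it consists of $O(1)$ arcs and meets every line parallel to $v$ at most once.

\parag{Finding a good cell.}
We use Clarkson's random sampling argument \cite{Cla}. From each nonempty family, sample $\lceil Cr\log n\rceil$ curves independently and uniformly, where $C$ is a large constant. From every endpoint and every intersection point of the sampled arcs, extend a segment parallel to $v$ in both directions, until it meets another sampled curve or the boundary of $W$. This splits $W$ into $O(r^2\log^4n)$ connected open cells. Since $v$ is generic, every point of $\cB$ projects into one of these cells.

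Each cell is determined by $O(1)$ curves and $O(1)$ further choices. Thus only $n^{O(1)}$ cells can arise from all possible samples. If a fixed cell meets more than a $1/r$ fraction of some family, then the sample avoids it with probability at most $n^{-C}$. By the union bound, there is a sample for which every cell meets at most a $1/r$ fraction of each family.

Choose a cell above which there are the most points of $\cB$. It contains the projection of a set $\cX\subset\cB$ of size
\[ m=|\cX|=\Theta\left(\frac{n}{r^2\log^4n}\right),\qquad m\le n/r^2. \]
If one of our spheres or translated planes separates two points of $\cX$, then its curve meets this cell. Since $r\le t$, we obtain
\begin{equation}\label{eq:few}
\sum_{a\in\cA}D(a,\cX)\le n+nt/r\le2nt/r.
\end{equation}
Also, for every $j$,
\begin{equation}\label{eq:planes}
\text{at most $|\Sigma_j|/r$ planes of $\Sigma_j$ are bisectors of pairs from $\cX$.}
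\end{equation}

\parag{Many isosceles triples.}
A triple $(a,b,c)\in\cA\times\cX^2$ is \emph{isosceles} if $b\ne c$ and $|ab|=|ac|$. By \eqref{eq:few} and the Cauchy--Schwarz inequality, the number of such triples is at least
\[ \frac{(nm)^2}{2nt/r}-nm\ge20nm. \]
Here we used $mr/t=\Theta(n^{\eps/2}/\log^4n)$.

By a \emph{conic} we mean an irreducible plane curve of degree two in $\RR^3$. A conic is \emph{heavy} if it contains at least $m^{2/3}$ points of $\cX$. An ordered pair of distinct points of $\cX$ is \emph{light} if no heavy conic contains both points. Two conics share at most four points, so Lemma \ref{le:disjoint} gives $\sum_\gamma|\gamma\cap\cX|\le2m$, where the sum is over the heavy conics.

Fix a heavy conic $\gamma$. A sphere centered at $a$ meets $\gamma$ in at most four points, unless $\gamma$ is a circle whose axis contains $a$. The axis contains at most two points of $\cA$. Hence the number of isosceles triples in which $(b,c)$ is not light is at most
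\[ \sum_\gamma\left(3n|\gamma\cap\cX|+2|\gamma\cap\cX|^2\right)\le6nm+4m^2\le10nm. \]
At least $10nm$ isosceles triples with a light pair $(b,c)$ remain. To bound them from above, we use the following lemma.

\begin{lemma}\label{le:energy}
Let $\cX$ be a set of $m\ge2$ points in convex position on a shallow surface. Let $E$ be the number of quadruples $(b,c,b',c')\in\cX^4$ such that $(b,c)$ and $(b',c')$ are light and have the same bisector. Then
\[ E=O\left(m^{8/3}\log m\right). \]
\end{lemma}

\parag{Counting the triples by their bisectors.}
Let $T_j$ be the number of remaining triples for which the bisector of $b$ and $c$ belongs to $\Sigma_j$. Since $T_j\le2^{j+1}m^2$, the indices with $2^j\le n/m$ account for at most $4nm$ triples. Therefore, there is an index $j$ with
\[ \kappa:=2^j>n/m\ge r^2\qquad\text{and}\qquad T_j=\Omega(nm/\log n). \]

A plane bisects at most $m$ ordered pairs from $\cX$. By \eqref{eq:planes}, we have $T_j\le2\kappa m|\Sigma_j|/r$, and so $|\Sigma_j|=\Omega(nr/(\kappa\log n))$. This is much larger than $n/\kappa$, so we may drop the last term of Lemma \ref{le:rich}. Using $\kappa\ge r^2$ and $r^5\le n$, that lemma gives
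\begin{equation}\label{eq:upper}
\kappa^2|\Sigma_j|=O\left(\frac{n^3\log^{3/2}n}{\kappa^{7/2}}+\frac{n^2}{\kappa}\right)=O\left(\frac{n^3\log^{3/2}n}{r^7}\right).
\end{equation}

On the other hand, \eqref{eq:planes} and the Cauchy--Schwarz inequality show that at most $(E|\Sigma_j|/r)^{1/2}$ light pairs have their bisector in $\Sigma_j$. Thus $T_j\le2\kappa(E|\Sigma_j|/r)^{1/2}$. By Lemma \ref{le:energy} and $m\le n/r^2$,
\begin{equation}\label{eq:lower}
\kappa^2|\Sigma_j|=\Omega\left(\frac{n^2r}{m^{2/3}\log^3n}\right)=\Omega\left(\frac{n^{4/3}r^{7/3}}{\log^3n}\right).
\end{equation}
Comparing \eqref{eq:upper} and \eqref{eq:lower} yields $r^{28/3}=O(n^{5/3}\log^{9/2}n)$. This is impossible for large $n$, since $r^{28/3}=n^{5/3+14\eps/3}$.
\end{proof}

\subsection{Proof of Lemma \ref{le:energy}}\label{ssec:energy}

Two pairs with a common bisector form an isosceles trapezoid. We group the trapezoids by the length of their diagonals and count each group with Theorem \ref{th:GK}. Grouping by length comes from the planar arguments of \cite{LSdZ,LP}.

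\parag{From trapezoids to lines.}
Choose a linear surjection $\pi:\RR^3\to\RR^2$ that is injective on the span of any two differences of points of $\cX$. For distinct $b,b'\in\cX$, define the line
\[ \ell_{bb'}=\left\{\big(s,\ \pi((1-s)b+sb')\big):\ s\in\RR\right\}\subset\RR^3. \]
These lines are distinct. By the choice of $\pi$:
\begin{itemize}
\item $\ell_{bb'}$ and $\ell_{cc'}$ meet at a point with first coordinate $s$ if and only if $(1-s)b+sb'=(1-s)c+sc'$;
\item $\ell_{bb'}$ and $\ell_{cc'}$ are coplanar if and only if $b-c$ and $b'-c'$ are linearly dependent.
\end{itemize}
No three points of $\pi(\cX)$ are collinear. By considering the slices $s=0$ and $s=1$, we see that every plane contains at most four of our lines.

Let $\cL_\delta$ be the set of lines $\ell_{bb'}$ with $|bb'|=\delta$. An ordered pair $(\ell_{bb'},\ell_{cc'})$ is \emph{relevant} if both lines belong to the same $\cL_\delta$, they meet at a point with $0<s<1$, and $(b,c)$ is light.

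At most $2m^2$ of the quadruples counted by $E$ have $\{b,c\}=\{b',c'\}$. In any other quadruple the four points are distinct, and $b'-c'=\lambda(b-c)$ for some $\lambda\ne0$. Exchanging $b'$ and $c'$ changes the sign of $\lambda$, so half of these quadruples have $\lambda<0$. For such a quadruple, $\ell_{bb'}$ and $\ell_{cc'}$ meet at $s=1/(1-\lambda)\in(0,1)$. Reflection in the common bisector shows that $|bb'|=|cc'|$. It therefore suffices to bound the number of relevant pairs.

\parag{Crowded pairs.}
Let $\nu(b,b',s)$ be the number of relevant pairs that have first line $\ell_{bb'}$ and meet at first coordinate $s$. We call these pairs \emph{crowded} if $\nu(b,b',s)>2m^{2/3}$.

Consider such $b,b',s$, and write $\nu=\nu(b,b',s)$ and $z=(1-s)b+sb'$. The $\nu$ second lines $\ell_{cc'}$ have distinct points $c$. Each of them satisfies $|cz|=s|cc'|=s|bb'|=|bz|$, so these points lie on the sphere centered at $z$ that passes through $b$.

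For two such points $c_1,c_2$, the circle through $b,c_1,c_2$ is not heavy, because $(b,c_1)$ is light. Thus at least $\nu(\nu-1)(\nu-m^{2/3})\ge\nu^3/4$ ordered triples of these points are not coplanar with $b$. Together with $b$, such a triple determines the sphere and hence $z$. It then determines $b'$ and $s$, since the line through $b$ and $z$ contains only one other point of $\cX$.

For a fixed $b$, summing over the crowded choices of $(b',s)$ gives $\sum\nu^3\le4m^3$, and so $\sum\nu\le m^{5/3}$. The total number of crowded pairs is at most $m^{8/3}$.

\parag{Reguli.}
Fix $\delta$ and set $L=|\cL_\delta|$. As long as some regulus contains more than $\sqrt L$ of the remaining lines of $\cL_\delta$, remove all of its remaining lines. This takes at most $\sqrt L$ steps.

A line not contained in a regulus meets it in at most two points, and so meets at most four of its lines. Therefore $O(L^{3/2})$ intersecting pairs consist of a removed line and a line that was not removed in the same step.

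Consider a step that removes $L_Q$ lines lying in a regulus $Q$. If at most one of these lines belongs to one of the rulings, then they form $O(L_Q)$ intersecting pairs. Assume that each ruling contains at least two of them. We claim that the points $b$ of all these lines $\ell_{bb'}$ are coplanar.

Take $\ell_{b_1b_1'}$ and $\ell_{b_2b_2'}$ from one ruling. They are skew, so $b_1-b_2$ and $b_1'-b_2'$ span a two-dimensional space $V$. For $\ell_{cc'}$ in the other ruling, there are nontrivial relations
\[ \alpha_i(c-b_i)+\beta_i(c'-b_i')=0\qquad(i=1,2). \]
Modulo $V$, the vectors $c-b_i$ and $c'-b_i'$ do not depend on $i$. Suppose that they are not both in $V$. Then $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ are proportional, and we may take them to be equal. Subtracting the two relations contradicts the independence of $b_1-b_2$ and $b_1'-b_2'$.

Hence $c\in b_1+V$ and $c'\in b_1'+V$ for every line of the second ruling. Two lines of that ruling therefore give the same space $V$. Exchanging the roles of the rulings proves the claim.

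The map $\pi$ is injective on $b_1+V$, and it sends the points $b$ into the slice $s=0$ of $Q$. So these points lie on a plane curve of degree at most two. If this curve is a heavy conic, then no pair of the $L_Q$ lines is relevant. Otherwise the curve contains $O(m^{2/3})$ points of $\cX$, each belonging to at most two lines of $Q$, and there are $O(L_Qm^{2/3})$ pairs.

Since $\sum_Q L_Q\le L$, the number of relevant pairs involving a removed line is $O(L^{3/2}+Lm^{2/3})$.

\parag{The remaining lines.}
Theorem \ref{th:GK} applies to the remaining lines with $N=\lceil4\sqrt L\rceil$. A dyadic sum shows that $O(L^{3/2}\log m)$ pairs meet at points lying on at most $2\sqrt L$ remaining lines.

Two points lie on at most one common line. By Lemma \ref{le:disjoint}, the points lying on more than $2\sqrt L$ remaining lines have at most $2L$ incidences with these lines. Each such incidence accounts for at most $2m^{2/3}$ relevant pairs that are not crowded.

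Altogether, $\cL_\delta$ contributes $O(L^{3/2}\log m+Lm^{2/3})$ relevant pairs that are not crowded. Lemma \ref{le:unit} gives $L=O(m^{4/3})$, so this quantity is $O(Lm^{2/3}\log m)$. Since $\sum_\delta|\cL_\delta|\le m^2$, summing over $\delta$ and adding the crowded pairs completes the proof. \qed

\section{Distinct distances in four dimensions}\label{sec:four}

We use the idea of Solymosi and Vu \cite{SV} that few distances force a rich hyperplane.

\vspace{2mm}
\noindent{\bf Theorem \ref{th:four}.} \emph{Every set $\pts$ of $n$ points in convex position in $\RR^4$ contains a point $p$ with $D(p,\pts)=\Omega_\eps(n^{23/44-\eps})$, for every $\eps>0$.}

\begin{proof}
Let $0<\eps<1/44$ and $t=n^{23/44-\eps}$. Assume that $n$ is large and that $D(a,\pts)\le t$ for all $a\in\pts$. For each $a$, choose at most $t$ spheres centered at $a$ that avoid $\pts$ and separate points at different distances from $a$.

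Move the points slightly, without crossing any of these spheres, so that their coordinates become algebraically independent. Apply Theorem \ref{th:part} to the moved points with $\lambda=\lfloor c(n/t)^{1/3}\rfloor$, where $c>0$ is a small constant. By genericity, the zero set contains only $O(\lambda^4)=o(n)$ moved points. Assign every other point of $\pts$ to the cell that contains its moved copy.

For a fixed $a$, group these points by their cell and by their original distance from $a$. A cell that gives rise to $i$ groups meets at least $i-1$ of the spheres centered at $a$. The number of groups is therefore $O(\lambda^4+t\lambda^3)$, which is at most $n/4$ when $c$ is small. Hence at least $n/2$ pairs of distinct points share a cell and are equidistant from $a$.

Only $O(n^2/\lambda^4)$ pairs share a cell. Summing over $a$, we find a pair whose bisector contains $\Omega(\lambda^4)=\Omega((n/t)^{4/3})$ points of $\pts$. These points are in convex position in a copy of $\RR^3$. Theorem \ref{th:main} gives
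\[ t=\Omega_\eps\left((n/t)^{23/21-4\eps/3}\right),\qquad\text{so}\qquad t^{44/21}=\Omega_\eps\left(n^{23/21-4\eps/3}\right). \]
This contradicts $t^{44/21}=n^{23/21-44\eps/21}$ for large $n$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ANPPSS} P.~K. Agarwal, E. Nevo, J. Pach, R. Pinchasi, M. Sharir, and S. Smorodinsky, Lenses in arrangements of pseudo-circles and their applications, \emph{J. ACM} {\bf 51} (2004), 139--186.
\bibitem{Alt} E. Altman, On a problem of P. Erd\H os, \emph{Amer. Math. Monthly} {\bf 70} (1963), 148--157.
\bibitem{AS} B. Aronov and M. Sharir, Cutting circles into pseudo-segments and improved bounds for incidences, \emph{Discrete Comput. Geom.} {\bf 28} (2002), 475--490.
\bibitem{BB} S. Barone and S. Basu, Refined bounds on the number of connected components of sign conditions on a variety, \emph{Discrete Comput. Geom.} {\bf 47} (2012), 577--597.
\bibitem{Bloom} T.~F. Bloom, \emph{Erd\H os problems}, \url{https://www.erdosproblems.com}.
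\bibitem{Cla} K.~L. Clarkson, New applications of random sampling in computational geometry, \emph{Discrete Comput. Geom.} {\bf 2} (1987), 195--222.
\bibitem{Erd46} P. Erd\H os, On sets of distances of $n$ points, \emph{Amer. Math. Monthly} {\bf 53} (1946), 248--250.
\bibitem{Erd75} P. Erd\H os, On some problems of elementary and combinatorial geometry, \emph{Ann. Mat. Pura Appl.} {\bf 103} (1975), 99--108.
\bibitem{GK} L. Guth and N.~H. Katz, On the Erd\H os distinct distances problem in the plane, \emph{Ann. of Math.} {\bf 181} (2015), 155--190.
\bibitem{LP} B. Lund and G. Petridis, Bisectors and pinned distances, \emph{Discrete Comput. Geom.} {\bf 64} (2020), 995--1012.
\bibitem{LSdZ} B. Lund, A. Sheffer, and F. de Zeeuw, Bisector energy and few distinct distances, \emph{Discrete Comput. Geom.} {\bf 56} (2016), 337--356.
\bibitem{MT} A. Marcus and G. Tardos, Intersection reverse sequences and geometric applications, \emph{J. Combin. Theory Ser. A} {\bf 113} (2006), 675--691.
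\bibitem{MS} S. Mathialagan and A. Sheffer, Distinct distances on non-ruled surfaces and between circles, arXiv:2011.08098.
\bibitem{Mat} J. Matou\v sek, Efficient partition trees, \emph{Discrete Comput. Geom.} {\bf 8} (1992), 315--334.
\bibitem{OAI} OpenAI, The higher-dimensional Erd\H os distinct-distances conjecture, preprint, 2026, \url{https://github.com/openai/math}.
\bibitem{SS} M. Sharir and N. Solomon, Distinct and repeated distances on a surface and incidences between points and spheres, arXiv:1604.01502.
\bibitem{SV} J. Solymosi and V.~H. Vu, Near optimal bounds for the Erd\H os distinct distances problem in high dimensions, \emph{Combinatorica} {\bf 28} (2008), 113--125.
\bibitem{Sze} L.~A. Sz\'ekely, Crossing numbers and hard Erd\H os problems in discrete geometry, \emph{Combin. Probab. Comput.} {\bf 6} (1997), 353--358.
\bibitem{Tao} T. Tao, Lines in the Euclidean group $SE(2)$, blog post, 2011.
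\bibitem{TYZ} J. Tidor, H.-H.~H. Yu, and D. Zakharov, The Erd\H os distinct distances problem in $\RR^3$, arXiv:2608.14454.
\end{thebibliography}

\end{document}
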